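\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\SC}{\operatorname{\mathsf{SC}}}
\newcommand{\SW}{\operatorname{\mathsf{SW}}}
\newcommand{\md}{\operatorname{mdist}}
\newcommand{\ud}{\operatorname{udist}}
\newcommand{\plu}{\operatorname{plu}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pos}[1]{\left[#1\right]_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Getting the Best of Both Distortion Worlds\\ by Labeling a Coupling}
\author{Claude}
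\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With $m$ candidates, the optimal utilitarian distortion of a randomized voting rule is $\Theta(\sqrt m)$, and the optimal metric distortion is a constant. Gkatzelis, Latifian, and Shah (EC'23) obtained both guarantees with one rule, up to a logarithmic loss. We remove this loss: a polynomial-time rule has utilitarian distortion $O(\sqrt m/\eps)$ and, in every election, metric distortion within $\eps$ of the best possible. We also prove tight trade-offs for deterministic rules and for top-$t$ ballots. In particular, the best utilitarian distortion of a deterministic rule with metric distortion $3+\eps$ is $\Theta(m^2/\eps)$ for $2^{-m/2}\le\eps\le1$, and is $\Theta(m2^m)$ for $\eps=0$.
\end{abstract}

\section{Introduction}

A ranked ballot says which of two candidates a voter prefers, but not by how much. A voting rule may therefore miss the candidate that serves the voters best. The \emph{distortion} of the rule~\cite{pr} is the largest factor that it can lose in this way. This factor depends on what is assumed about the numbers behind the rankings, and two assumptions have become standard.

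In the \emph{utilitarian} model, every voter divides one unit of utility among the $m$ candidates, and the goal is to maximize the average utility. The optimal distortion is $\Theta(m^2)$ for deterministic rules~\cite{cp,cnps}. For randomized rules, Boutilier et al.~\cite{boutilier} proved a lower bound of $\Omega(\sqrt m)$, which Ebadian, Kahng, Peters, and Shah~\cite{ekps} later matched.

In the \emph{metric} model~\cite{abeps}, rankings come from distances, and the goal is to minimize the average distance to the voters. Here the optimal distortion of deterministic rules is $3$~\cite{abeps,ghs,kk}. The optimal distortion $\rho^*$ of randomized rules is known to lie between $2.1126$~\cite{cr} and $2.1248$~\cite{stable}.

The ballots do not reveal which model applies, so one would like a rule that is good in both. The two models pull in different directions. The rule of~\cite{ekps} elects a uniformly random candidate half of the time, and one remote candidate makes its metric distortion unbounded. Rules designed for the metric model, in turn, may elect a compromise for which almost nobody has positive utility.

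Gkatzelis, Latifian, and Shah~\cite{gls} raised the question of whether one rule can achieve the ``best of both distortion worlds,'' and gave nearly optimal answers. Their randomized rule has metric distortion $3+\eps$, and its utilitarian distortion is within a logarithmic factor of $\sqrt m$. Their deterministic rule has utilitarian distortion $O(m^2)$, and its metric guarantee is a constant larger than $3$. They also showed that the two optimal orders cannot in general be combined when voters rank only their top $t$ candidates. Three questions remain. Is $O(\sqrt m)$ compatible with constant metric distortion? What does it cost a deterministic rule to approach, or to reach, metric distortion $3$? And what is the trade-off for top-$t$ ballots?

\subsection{Our Contribution}

We answer all three questions. For the first, the logarithmic loss is unnecessary, even if the metric distortion must be arbitrarily close to optimal.

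\begin{theorem}[Main result, informal; proven in Sections~\ref{sec:overview} and~\ref{sec:computation}]\label{thm:informal}
For every fixed $\eps>0$, there is a polynomial-time randomized voting rule with utilitarian distortion $O(\sqrt m)$ and metric distortion at most $\rho^*+\eps$.
\end{theorem}

Together with~\cite{stable}, this gives metric distortion $2.125$ and utilitarian distortion $O(\sqrt m)$. The substance of the theorem is a lottery with utilitarian distortion $O(\sqrt m)$ and \emph{some} constant metric distortion. The constant is then lowered by mixing.

For deterministic rules, we show that metric distortion $3+\eps$ costs utilitarian distortion $\Theta(m^2/\eps)$, unless $\eps$ is exponentially small. Metric distortion exactly $3$ is still compatible with a utilitarian guarantee that does not depend on the number of voters, but the best such guarantee is exponential in $m$. For top-$t$ ballots, we determine the trade-off up to absolute constants for every $t$ and every metric guarantee $\Delta\ge4$. Table~\ref{tab:results} compares these bounds with the earlier ones.

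\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Type of rule & Metric & Utilitarian\\
\hline
\cite{ekps} & randomized & unbounded & $\Theta(\sqrt m)$\\
\cite{gls} & randomized & $3+\eps$ & $\widetilde O(\sqrt m)$\\
\textbf{This work} & randomized & $\rho^*+\eps$ & $\Theta(\sqrt m)$\\
\hline
\cite{gls} & deterministic & a constant above $3$ & $\Theta(m^2)$\\
\textbf{This work} & deterministic & $3+\eps$ & $\Theta(m^2/\eps)$\\
\textbf{This work} & deterministic & $3$ & $\Theta(m2^m)$\\
\hline
\textbf{This work} & randomized, top-$t$ & $\Delta\ge4$ & $\Theta\big(m/\sqrt t+(m/t)^{3/2}/\sqrt\Delta\big)$\\
\hline
\end{tabular}
\caption{Simultaneous guarantees. In the first group of rows, $\eps$ is a fixed constant and $\widetilde O$ hides a logarithmic factor. In the second group, $2^{-m/2}\le\eps\le1$.}\label{tab:results}
\end{table}

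Our approach shares some features with the proof by Seddighin and Seddighin~\cite{ss} that a lottery over two candidates can beat metric distortion $3$. They treat the matching certificate behind the bound of $3$ as a coupling that can be modified: its marginals can be reweighted, and different edges can carry different candidates as labels. They then select candidates through a game in which a penalty keeps the equilibrium close to having a certificate. We use the freedom in the labels to pursue a second objective, welfare. In our game the penalty is an entry fee, and the equilibrium supplies its own labels. We also use their weighted veto lemma and adapt their star example. We do not need their descent on blocks.

\subsection{Related Work}

The closest work is~\cite{gls}. Two ideas that we use appear there: discarding candidates of small plurality share, and letting each voter distribute probability only among candidates that it ranks at least as high as a safe one. Their randomized rule distributes this probability by harmonic weights. We replace these weights by a covering step and an equilibrium.

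Matching certificates are due to Gkatzelis, Halpern, and Shah~\cite{ghs}, and the veto processes that produce them, including weighted ones, are due to Kizilkaya and Kempe~\cite{kk,kkgen}. Charikar et al.~\cite{crww} first proved that $\rho^*<3$. Their bound was improved in~\cite{frank,ye,shah,stable}.

Stable lotteries were introduced by Cheng et al.~\cite{cjmw}. Ebadian et al.~\cite{ekps} obtain $O(\sqrt m)$ by combining a stable lottery with a welfare floor of order $1/m$, and our analysis has the same outline. The new task is to obtain both ingredients with a metric certificate. Stable lotteries made of independent samples were studied in the metric model in~\cite{crtw,stable,shah}, and Lindahl equilibria for ranked ballots~\cite{snl} are a related way to let voters pay for candidates. Without a metric requirement, the optimal utilitarian distortion of randomized top-$t$ rules is $\Theta(\max\{m/t,\sqrt m\})$~\cite{bhls}.

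\section{Preliminaries}\label{sec:prelim}

This section introduces the two notions of distortion and the certificates that connect them.

\subsection{Elections and the Two Distortions}

An election $\cE$ has a set $V$ of $n$ voters, a set $C$ of $m\ge2$ candidates, and a strict ranking $\succ_v$ for each voter $v$. The relation $c\succeq_v j$ allows $c=j$. The first candidate of $v$ is $\tp(v)$, and $\plu(c)$ is the fraction of voters whose first candidate is $c$. The symbol $\E_v$ denotes the average over $V$, and $\pos{x}=\max\{x,0\}$.

A pseudometric $d$ on $V\cup C$ is \emph{consistent} if $c\succ_v j$ implies $d(v,c)\le d(v,j)$. A \emph{consistent utility profile} $f$ gives each voter a function $f_v:C\to\R_{\ge0}$ with $\sum_c f_v(c)=1$, such that $c\succ_v j$ implies $f_v(c)\ge f_v(j)$. The social cost and the social welfare of a candidate are
\[
\SC(c)=\E_v\,d(v,c)\qquad\text{and}\qquad\SW(c)=\E_v\,f_v(c).
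\]
A \emph{measure} is a function $q:C\to\R_{\ge0}$. Its mass is $|q|=\sum_c q(c)$, and a \emph{lottery} is a measure of mass one. We extend $\SC$, $\SW$, and $f_v$ linearly to measures. For a set $S\subseteq C$, the expressions $q(S)$ and $f_v(S)$ denote sums over $S$.

The \emph{metric distortion} $\md(\cD)$ of a lottery $\cD$ is the least $\rho$ such that $\SC(\cD)\le\rho\SC(o)$ for all consistent metrics and all candidates $o$. Its \emph{utilitarian distortion} $\ud(\cD)$ is the least $U$ such that $\SW(c)\le U\SW(\cD)$ for all consistent utility profiles and all candidates $c$. Either may be infinite. The distortions of a rule are their suprema over elections with $m$ candidates. We write
\[
\rho(\cE)=\min_{\cD}\md(\cD)\qquad\text{and}\qquad\rho^*=\sup_{\cE}\rho(\cE),
\]
where the supremum is over elections of all sizes. The minimum is attained, since the sublevel sets of $\md$ are closed. Two properties follow from the definitions: $\md$ is convex, and $\cD\ge\alpha\cQ$ pointwise implies $\ud(\cD)\le\ud(\cQ)/\alpha$.

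A \emph{top-$t$ rule} sees only the ordered list $L_v$ of the first $t$ candidates of each voter. Its guarantees must hold for every completion of these lists to rankings. Full rankings are the case $t=m$.

The triangle inequality and consistency give, for all voters $v,u$ and all candidates $c,j,o$,
\begin{equation}\label{eq:basic}
d(\tp(u),o)\le2\,d(u,o),\qquad\text{and}\qquad d(v,c)-d(v,o)\le d(j,o)\quad\text{if }c\succeq_v j.
\end{equation}

\subsection{Couplings and Certified Measures}

A \emph{coupling} from $\mu_1$ to $\mu_2$ is a probability distribution over \emph{edges} $e=(v,u)\in V\times V$ with marginals $\mu_1$ and $\mu_2$. Following~\cite{ss}, we call the edge $(v,u)$ \emph{valid} for $c$ if $c\succeq_v\tp(u)$.

For randomized rules we always use the product coupling, in which $v$ and $u$ are independent and uniform. We denote its expectation by $\E_e$. The \emph{menu} of an edge $e=(v,u)$ is
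\[
M_e=\{c\in L_v: c\succ_v\tp(u)\}.
\]
An edge is valid for every candidate on its menu. The menus are determined by the top-$t$ ballots, because $M_e=L_v$ whenever $\tp(u)\notin L_v$.

Let $\cR$ be the Random Dictatorship lottery, $\cR(c)=\plu(c)$. By independence,
\begin{equation}\label{eq:rd}
\SW(\cR)=\E_e\,f_v(\tp(u)).
\end{equation}

The next definition is a version of the labeled couplings of~\cite{ss} in which every edge has a budget.

\begin{definition}[Certified measure]
A measure $q$ is \emph{$B$-certified} if there are measures $x_e$, one for each edge, such that $x_e$ is supported on $M_e$, $|x_e|\le B$, and $q=\E_e\,x_e$. If $|q|\le1$, the \emph{completion} of $q$ is the lottery $q+(1-|q|)\cR$.
\end{definition}

\begin{observation}\label{obs:cert}
The completion of a $B$-certified measure has metric distortion at most $3+4B$. In particular, $\md(\cR)\le3$.
\end{observation}
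\begin{proof}
Fix a consistent metric and a candidate $o$. For $c\in M_e$, \eqref{eq:basic} gives
\[
d(c,o)\le d(v,c)+d(v,o)\le2\,d(v,o)+d(\tp(u),o)\le2\,d(v,o)+2\,d(u,o).
\]
Hence $\sum_c q(c)\,d(c,o)\le4B\SC(o)$. Also $\sum_c\cR(c)\,d(c,o)\le2\SC(o)$ by \eqref{eq:basic}. The claim follows from $\SC(c)\le\SC(o)+d(c,o)$. For $\cR$, take $q=0$ and $B=0$.
\end{proof}

\section{Our Results and Techniques}\label{sec:results}

We now give the formal statements. The first concerns randomized rules with full rankings.

\begin{theorem}[proven in Sections~\ref{sec:overview}, \ref{sec:lbrand}, and~\ref{sec:computation}]\label{thm:main}
Let $0<\eps\le1$. Every election $\cE$ has a lottery $\cD$ with
\[
\md(\cD)\le\rho(\cE)+\eps\qquad\text{and}\qquad\ud(\cD)\le45\sqrt m/\eps.
\]
For rational $\eps$, such a lottery can be computed in polynomial time. Conversely, if $m\ge5$ and $\eps\ge1/\sqrt m$, there is an election $\cE$ in which $\md(\cD)\le\rho(\cE)+\eps$ implies $\ud(\cD)\ge\sqrt m/(28\eps)$.
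\end{theorem}

The converse uses the benchmark $\rho(\cE)$ of the given election. For the weaker requirement $\md(\cD)\le\rho^*+\eps$, the order $\sqrt m$ is optimal by~\cite{boutilier}, but we do not determine the dependence on $\eps$.

\begin{theorem}[proven in Sections~\ref{sec:warmup} and~\ref{sec:lbdet}]\label{thm:det}
Let $U(\eps)$ be the optimal utilitarian distortion of deterministic rules with metric distortion at most $3+\eps$. Then
\[
\frac{m^2}{42\,\eps}\le U(\eps)\le\frac{3m^2}{\eps}\quad\text{for }2^{-m/2}\le\eps\le1,
\qquad\text{and}\qquad
\frac{m2^m}{24}\le U(0)\le m2^m.
\]
The upper bounds are attained by polynomial-time rules.
\end{theorem}

\begin{theorem}[proven in Sections~\ref{sec:topt} and~\ref{sec:lbtopt}]\label{thm:topt}
Let $1\le t\le m$ and $\Delta\ge4$. The optimal utilitarian distortion of randomized top-$t$ rules with metric distortion at most $\Delta$ is
\[
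\Theta\left(\frac m{\sqrt t}+\frac{(m/t)^{3/2}}{\sqrt\Delta}\right),
\]
where the implied constants are absolute.
\end{theorem}

Thus a larger metric allowance helps until $\Delta$ is of order $m/t^2$. Beyond that point, no finite allowance improves the order $m/\sqrt t$.

\subsection{Warm-up: Deterministic Rules}\label{sec:warmup}

The upper bounds of Theorem~\ref{thm:det} show in a simple setting how a certificate can be steered toward high welfare. Every voter has utility at least $1/m$ for its first candidate, and no candidate has welfare above one. Therefore
\begin{equation}\label{eq:plu}
\ud(c)\le m/\plu(c),
\end{equation}
and it suffices to certify a candidate whose plurality share is not too small. We use the following known lemma.

\begin{lemma}[Weighted veto~\cite{ss}; see also~\cite{ghs,kk,kkgen}]\label{lem:veto}
For all distributions $\mu_1,\mu_2$ over $V$, there are a voter $u_0$ with $\mu_2(u_0)>0$ and a coupling from $\mu_1$ to $\mu_2$ in which every edge of positive mass is valid for $c=\tp(u_0)$.
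\end{lemma}

Such a candidate can be found by solving one transportation problem per candidate.

\begin{proof}[Proof of the upper bounds of Theorem~\ref{thm:det}]
First let $0<\eps\le1$, and put $\theta=\eps/((2+\eps)m)$. Let $S$ be the set of voters whose first candidate has plurality share at least $\theta$. Then $|S|/n\ge1-m\theta=2/(2+\eps)$. Apply Lemma~\ref{lem:veto} with $\mu_1$ uniform on $V$ and $\mu_2$ uniform on $S$. For every consistent metric and every candidate $o$,
\begin{align*}
\SC(c)-\SC(o)&\le2\,\E_{u\sim\mu_2}\,d(u,o)&&\text{(by \eqref{eq:basic} on each edge)}\\
&\le(2+\eps)\SC(o)&&\text{(bound on $|S|$)}.
\end{align*}
Since $\plu(c)\ge\theta$, \eqref{eq:plu} gives $\ud(c)\le3m^2/\eps$.

For $\eps=0$, we keep all voters and move the votes of unpopular candidates instead. The supporters of the winner will pay for this move. Sort the plurality shares as $p_1\ge\dots\ge p_m$, and let $s_j=\sum_{l>j}p_l$. Let $i\ge1$ be the first index with $p_i\ge s_i$; it exists because $s_m=0$. For $1\le j<i$ we have $s_{j-1}=p_j+s_j<2s_j$. Hence
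\[
p_i\ge s_{i-1}/2\ge2^{-i}\ge2^{-m}.
\]
Let $H$ consist of the first $i$ candidates in this order, and let $h(u)$ be the favorite member of $H$ for voter $u$. Apply Lemma~\ref{lem:veto}, with uniform marginals, to the election restricted to $H$. We obtain $c\in H$ and a coupling whose edges satisfy $c\succeq_v h(u)$. In the original election $\plu(c)\ge p_i$, so $\ud(c)\le m2^m$.

Fix a consistent metric and a candidate $o\in C$, and let $\ell=\min_{j\in H}d(j,o)$. Every edge of the coupling satisfies
\begin{equation}\label{eq:save}
d(v,c)-d(v,o)\le d(h(u),o)-\ell\cdot\mathbf 1_{\tp(v)=c}.
\end{equation}
Indeed, if $\tp(v)\ne c$, this is \eqref{eq:basic}. If $\tp(v)=c$, the left side is nonpositive and the right side is nonnegative. Moreover, every voter $u$ satisfies
\begin{equation}\label{eq:pay}
d(h(u),o)\le2\,d(u,o)+\ell\cdot\mathbf 1_{\tp(u)\notin H}.
\end{equation}
If $\tp(u)\in H$, this is again \eqref{eq:basic}. Otherwise it follows from $d(u,h(u))=\min_{j\in H}d(u,j)\le d(u,o)+\ell$. Averaging over the coupling,
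\begin{align*}
\SC(c)-\SC(o)&\le\E_u\,d(h(u),o)-\ell\plu(c)&&\text{(by \eqref{eq:save})}\\
&\le2\SC(o)+\ell\,\big(s_i-\plu(c)\big)&&\text{(by \eqref{eq:pay})}\\
&\le2\SC(o)&&\text{(since $\plu(c)\ge p_i\ge s_i$)}.
\end{align*}
Thus $\md(c)\le3$.
\end{proof}

\subsection{Overview of the Proof of Theorem~\ref{thm:main}}\label{sec:overview}

In the warm-up, all edges carry the same candidate. We now let each edge choose from its own menu. By Observation~\ref{obs:cert}, any such choices keep the metric distortion bounded, so the rest of the argument concerns only utilities.

We need two lemmas. Both hold for top-$t$ ballots, and in both the measure depends only on the ballots. The first replaces the uniform lottery of~\cite{ekps}.

\begin{lemma}[Floor; proven in Section~\ref{sec:cover}]\label{lem:floor}
There is a $1$-certified measure of mass at most $1/2$ whose completion has welfare at least $t/(4m^2)$ under every consistent utility profile.
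\end{lemma}

The second bounds the welfare that a candidate can draw from the edges that have it on their menus.

\begin{lemma}[Entry game; proven in Section~\ref{sec:entry}]\label{lem:entry}
For every integer $k\ge1$, there is a $1$-certified measure $q$ with $|q|\le1$ such that, for every consistent utility profile and every candidate $c$,
\[
\E_e\big[\mathbf 1_{c\in M_e}\,f_v(c)\big]\le k\SW(q)+\frac1k.
\]
\end{lemma}

\begin{proof}[Proof of the existence part of Theorem~\ref{thm:main}]
Here $t=m$. Let $k=\lceil2\sqrt m\rceil\le3\sqrt m$. Let $\cQ_1$ and $\cQ_2$ be the completions of the measures of Lemmas~\ref{lem:floor} and~\ref{lem:entry}, and let $\cQ=(\cR+\cQ_1+\cQ_2)/3$. Observation~\ref{obs:cert} gives $\md(\cQ)\le(3+7+7)/3<6$.

Fix a consistent utility profile and a candidate $c$. If $c\notin M_e$, then $\tp(u)\succeq_v c$. Therefore
\begin{align*}
\SW(c)&\le\E_e\,f_v(\tp(u))+\E_e\big[\mathbf 1_{c\in M_e}\,f_v(c)\big]\\
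&\le\SW(\cR)+k\SW(\cQ_2)+\frac1k&&\text{(by \eqref{eq:rd} and Lemma~\ref{lem:entry})}\\
&\le\SW(\cR)+k\SW(\cQ_2)+\frac{4m}k\SW(\cQ_1)&&\text{(Lemma~\ref{lem:floor})}\\
&\le3k\SW(\cQ)&&\text{(since $k^2\ge4m$)}.
\end{align*}
Let $\cD^*$ be a lottery with $\md(\cD^*)=\rho(\cE)$, and let $\cD=(1-\eps/5)\cD^*+(\eps/5)\cQ$. Since $\rho(\cE)\ge1$,
\[
\md(\cD)\le\rho(\cE)+\frac\eps5\big(6-\rho(\cE)\big)\le\rho(\cE)+\eps
\qquad\text{and}\qquad
\ud(\cD)\le\frac{15k}\eps\le\frac{45\sqrt m}\eps.\qedhere
\]
\end{proof}

\subsection{The Remaining Building Block}

Lemma~\ref{lem:floor} follows from a covering statement, which we use again with a larger budget for top-$t$ ballots. A certified measure cannot always give noticeable mass to every candidate. It can, however, give noticeable mass to all candidates on most menus.

\begin{lemma}[Covering; proven in Section~\ref{sec:cover}]\label{lem:cover}
Let $B>0$ and $0<\eta\le1$. There is a $B$-certified measure $q$ with $|q|\le B\eta$ such that at least a $1-\eta$ fraction of the edges are \emph{covered}, meaning that $q(c)=B\eta/m$ for every $c\in M_e$.
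\end{lemma}

\section{Proof of the Covering and Floor Lemmas}\label{sec:cover}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Start with $x_e=0$ for all edges, and maintain $q=\E_e\,x_e$. Process the edges in any order. In its turn, edge $e$ goes through the candidates $c\in M_e$ and increases $x_e(c)$ until $q(c)=B\eta/m$. It stops as soon as $|x_e|=B$.

The final measure is $B$-certified. No candidate has mass above $B\eta/m$, so $|q|\le B\eta$. An edge that is not covered at the end must have spent its whole budget. If $\beta$ is the fraction of such edges, then $B\beta\le\E_e|x_e|=|q|\le B\eta$, and hence $\beta\le\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:floor}]
Let $q$ be given by Lemma~\ref{lem:cover} with $B=1$ and $\eta=1/2$, and let $\cQ$ be its completion. Fix a consistent utility profile. For a covered edge $e=(v,u)$,
\begin{align*}
\frac tm&\le f_v(L_v)&&\text{($L_v$ holds the $t$ largest utilities of $v$)}\\
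&\le f_v(M_e)+m\,f_v(\tp(u))&&\text{(since $\tp(u)\succeq_v c$ for $c\in L_v\setminus M_e$)}\\
&\le2m\,f_v(q)+m\,f_v(\tp(u))&&\text{(since $q(c)=1/(2m)$ on $M_e$)}.
\end{align*}
At least half of the edges are covered, and the last expression is nonnegative on all edges. Averaging and using \eqref{eq:rd},
\[
\frac t{2m}\le2m\Big(\SW(q)+\frac12\SW(\cR)\Big)\le2m\SW(\cQ),
\]
where the last step uses $1-|q|\ge1/2$.
\end{proof}

\section{Proof of the Entry Game Lemma}\label{sec:entry}

We obtain the measure of Lemma~\ref{lem:entry} from a game in which $k$ players compete for the edges. Each player either nominates a candidate or stays out. An edge $e=(v,u)$ abstains if no nominated candidate is on its menu. Otherwise, it \emph{picks} the nominated candidate in $M_e$ that $v$ ranks highest, and divides one unit equally among the players who nominated that candidate. The \emph{share} of a player is the amount that it receives, averaged over the edges. A player who nominates a candidate has payoff equal to its share minus an entry fee of $1/k$. A player who stays out has payoff zero.

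The fee is chosen so that, in equilibrium, each candidate is picked by the edges exactly as often as it is nominated by a player.

\begin{proof}[Proof of Lemma~\ref{lem:entry}]
The game is finite and symmetric. By Nash's theorem for symmetric games~\cite{nash}, it has an equilibrium in which all players independently use the same mixed strategy $\cP$. Let $q$ be the restriction of $\cP$ to $C$, so that $|q|\le1$. Let $s(c)$ be the expected share of a player who nominates $c$ while the others follow $\cP$.

\medskip\noindent\textbf{The equilibrium payoff is zero.} It is nonnegative, because a player may stay out. If $\cP$ stays out with positive probability, then staying out is a best response, and the payoff is zero. Otherwise, the fees always sum to one while the shares sum to at most one, so the common payoff is again zero. Consequently,
\begin{equation}\label{eq:equil}
s(c)\le\frac1k\quad\text{for every candidate $c$, with equality if $q(c)>0$.}
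\end{equation}

\medskip\noindent\textbf{The measure is certified.} Let $x_e(c)$ be the probability that $e$ picks $c$ when all players follow $\cP$. Then $x_e$ is supported on $M_e$ and $|x_e|\le1$. The fraction of edges that pick $c$ equals the total share of the players who nominate $c$. Taking expectations and using \eqref{eq:equil},
\[
\E_e\,x_e(c)=k\,q(c)\,s(c)=q(c).
\]
Thus $q$ is $1$-certified.

\medskip\noindent\textbf{The welfare bound.} Fix a candidate $c$ and a consistent utility profile. For an edge $e=(v,u)$ with $c\in M_e$, let $p_e=q(\{j:j\succeq_v c\})$. A player who nominates $c$ receives the whole unit of $e$ if no other player nominates a candidate $j\succeq_v c$. This event has probability $(1-p_e)^{k-1}\ge\pos{1-kp_e}$. Hence
\begin{equation}\label{eq:deviate}
\E_e\big[\mathbf 1_{c\in M_e}\pos{1-kp_e}\big]\le s(c)\le\frac1k.
\end{equation}
On the same edges,
\begin{align*}
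f_v(c)&\le kp_e\,f_v(c)+\pos{1-kp_e}f_v(c)\\
&\le k\,f_v(q)+\pos{1-kp_e}&&\text{(since $f_v(q)\ge p_ef_v(c)$ and $f_v(c)\le1$)}.
\end{align*}
Multiplying by $\mathbf 1_{c\in M_e}$, averaging over the edges, and applying \eqref{eq:deviate} proves the lemma.
\end{proof}

\section{Proof of the Upper Bound for Top-$t$ Ballots}\label{sec:topt}

With truncated ballots, a candidate may draw welfare from voters who do not list it. Such a voter values each of its $t$ listed candidates at least as much. We capture this welfare by a second covering, whose budget grows with $\Delta$.

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:topt}]
Set
\[
k=\Big\lceil\frac m{\sqrt t}\Big\rceil,\qquad B=\min\Big\{\Delta,\frac mt\Big\},\qquad\eta=\sqrt{\frac t{Bm}},\qquad K=\frac{(m/t)^{3/2}}{\sqrt B}.
\]
Then $\eta\le1$ and $B\eta\le1$, and $K=m/(B\eta t)=\eta\,(m/t)^2$. Let $\cQ_1$, $\cQ_2$, and $\cQ_3$ be the completions of the measures of Lemmas~\ref{lem:floor}, \ref{lem:entry}, and~\ref{lem:cover} with these parameters. The rule outputs
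\[
\cD=\tfrac{29}{32}\,\cR+\tfrac1{32}\,(\cQ_1+\cQ_2+\cQ_3).
\]
By Observation~\ref{obs:cert} and $\Delta\ge4$,
\[
\md(\cD)\le3+\frac{4+4+4B}{32}\le\frac{13}4+\frac\Delta8\le\Delta.
\]

Fix full rankings that extend the ballots, a consistent utility profile, and a candidate $c$. Call an edge \emph{hidden} if $c\succ_v\tp(u)$ and $c\notin L_v$. A hidden edge has $M_e=L_v$ and $f_v(c)\le f_v(L_v)/t\le1/t$. If it is also covered by the measure that defines $\cQ_3$, then
\[
f_v(\cQ_3)\ge\frac{B\eta}m\,f_v(L_v)\ge\frac{B\eta t}m\,f_v(c)=\frac{f_v(c)}K.
\]
At most an $\eta$ fraction of the edges are not covered. Hence the hidden edges contribute at most $K\SW(\cQ_3)+\eta/t$ to $\SW(c)=\E_e\,f_v(c)$. Every other edge satisfies $c\in M_e$ or $\tp(u)\succeq_v c$. Therefore
\begin{align*}
\SW(c)&\le\SW(\cR)+k\SW(\cQ_2)+K\SW(\cQ_3)+\frac1k+\frac\eta t&&\text{(\eqref{eq:rd}, Lemma~\ref{lem:entry})}\\
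&\le\SW(\cR)+k\SW(\cQ_2)+K\SW(\cQ_3)+4(k+K)\SW(\cQ_1)&&\text{(Lemma~\ref{lem:floor})}\\
&\le128\,(k+K)\SW(\cD).
\end{align*}
The second step uses $1\le(4m^2/t)\SW(\cQ_1)$ and $k^2\ge m^2/t$. Finally, $k\le2m/\sqrt t$ and $K\le(m/t)^{3/2}/\sqrt\Delta+m/t$, which gives the claimed order.
\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

In each construction, a metric first restricts what the rule may output. We then choose utilities under which the permitted output has low welfare.

\subsection{Randomized Rules}\label{sec:lbrand}

We use the star example of~\cite{ss}, with a set of candidates at the end of each arm.

\begin{proof}[Proof of the converse part of Theorem~\ref{thm:main}]
Let $g=\lfloor\sqrt{m-1}\rfloor\ge2$. Since $g+1\ge\sqrt m$, we have $g\ge\sqrt m/2$ and $g-1\ge\sqrt m/3$. Set one candidate $z$ aside, and partition the others into sets $A_1,\dots,A_g$ of size at least $g$. There are $g$ voters. Voter $i$ ranks $A_i$ first, then $z$, and then the remaining candidates.

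We first bound $\rho(\cE)$. Fix a consistent metric and a candidate $o\in A_i$. Every voter $j\ne i$ has $d(j,z)\le d(j,o)$, and hence $d(z,o)\le2\,d(j,o)$. Averaging over these voters gives $d(z,o)\le2g\SC(o)/(g-1)$. Only voter $i$ can be farther from $z$ than from $o$, so $\SC(z)\le\SC(o)+d(z,o)/g$. Thus
\[
\rho(\cE)\le\md(z)\le1+\frac2{g-1}\le1+6\eps.
\]

Now let $\md(\cD)\le\rho(\cE)+\eps$, and let $p=1-\cD(z)$. Consider a star with center $z$ and $g$ arms of length $2$, with $A_i$ at the end of arm $i$ and voter $i$ at its midpoint. This metric is consistent. The cost of $z$ is $1$, and every other candidate has cost $3-2/g\ge2$. Hence $1+p\le\md(\cD)$, and so $p\le7\eps$.

Choose $i$ with $\cD(A_i)\le p/g$. Let voter $i$ have utility $1$ for its first candidate, and let every other voter $j$ have uniform utility on $A_j$. Then $\SW(\tp(i))=1/g$, whereas
\[
\SW(\cD)\le\frac1g\Big(\cD(A_i)+\sum_{j\ne i}\frac{\cD(A_j)}g\Big)\le\frac{2p}{g^2}\le\frac{14\eps}{g^2}.
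\]
Therefore $\ud(\cD)\ge g/(14\eps)\ge\sqrt m/(28\eps)$.
\end{proof}

\subsection{Deterministic Rules}\label{sec:lbdet}

Here we nest stars whose plurality shares decrease geometrically. This forces the rule to elect one of the innermost candidates.

\begin{proof}[Proof of the lower bounds of Theorem~\ref{thm:det}]
Let $h,r\ge1$ with $h+r=m$, and let $\gamma\in(0,3/4]$ be rational. Fix the order
\[
b_1\succ\dots\succ b_r\succ a_h\succ a_{h-1}\succ\dots\succ a_1.
\]
Every voter obtains its ranking by moving its first candidate to the front of this order. Define
\[
p_j=(1-\gamma)2^{-j}\qquad\text{and}\qquad s_j=1-(p_1+\dots+p_j)=\gamma+p_j.
\]
Candidate $a_j$ has plurality share $p_j$, and each $b_i$ has plurality share $s_h/r$. These shares are rational and sum to one, so a finite election realizes them.

We claim that $\md(a_j)>3+2\gamma$ for every $j$. Let $I$ be the set of candidates that precede $a_j$ in the fixed order. Their total plurality share is $s_j$. Place $I$, and the voters whose first candidate is in $I$, at the center of a star with $j$ arms of length $2$. For $i\le j$, place $a_i$ at the end of arm $i$ and its supporters at the midpoint.

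A central voter ranks $I$ first and is at distance $2$ from all other candidates. A supporter of $a_i$ with $i\le j$ ranks $a_i$ and $I$ first, at distance $1$, and is at distance $3$ from the rest. So the metric is consistent. We have $\SC(b_1)=1-s_j\in(0,1)$ and
\begin{align*}
\SC(a_j)&=2s_j+p_j+3(1-s_j-p_j)\\
&=3(1-s_j)+2\gamma&&\text{(since $s_j-p_j=\gamma$)},
\end{align*}
which proves the claim.

If $2\gamma\ge\eps$, a rule with metric distortion at most $3+\eps$ must therefore elect some $b_i$. Give the supporters of $b_i$ uniform utility on $C$, and give every other voter utility $1$ for its first candidate. Then $\SW(b_i)=s_h/(rm)$ and $\SW(a_1)\ge p_1\ge1/8$. Hence
\[
\ud(b_i)\ge\frac{rm}{8\,(\gamma+2^{-h})}.
\]
For $2^{-m/2}\le\eps\le1$, take $h=\lceil m/2\rceil$ and a rational $\gamma\in[\eps/2,3\eps/4]$. Then $r\ge m/3$ and $\gamma+2^{-h}\le7\eps/4$, which gives $m^2/(42\eps)$. For $\eps=0$, take $h=m-1$ and $\gamma=2^{-m}$, which gives $m2^m/24$.
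\end{proof}

\subsection{Top-$t$ Ballots}\label{sec:lbtopt}

Fix a top-$t$ rule with metric distortion at most $\Delta$. The conflict between the two models, first identified in~\cite{gls}, appears here through the candidates that nobody lists. These candidates must receive probability zero. Indeed, we may put all voters and all listed candidates at one point, and the unlisted candidates at distance one from it.

The next two lemmas give the two terms of Theorem~\ref{thm:topt}.

\begin{lemma}\label{lem:lbone}
The utilitarian distortion of the rule is at least $m/(8\sqrt t)$.
\end{lemma}
\begin{proof}
Suppose first that $t\le m/2$. Let $g=\lfloor m/(2t)\rfloor\ge m/(4t)$ and $r=\lceil\sqrt t\rceil\le t$. Choose disjoint sets $A_1,\dots,A_g$ of size $t$, and let $Z$ be the set of remaining candidates, so that $|Z|\ge m/2$. For each $i$, there are $r$ voters who list $A_i$, with $r$ different first candidates. The output $\cD$ satisfies $\cD(Z)=0$.

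Some voter $w$ has $\cD(\tp(w))\le1/(gr)$. Give $w$ utility $1$ for $\tp(w)$. Every other voter who lists $A_i$ ranks $Z$ next and has uniform utility on $A_i\cup Z$. Then
\[
\SW(\tp(w))\ge\frac1{gr}\qquad\text{and}\qquad\SW(\cD)\le\frac1{(gr)^2}+\frac1g\sum_i\frac2m\,\cD(A_i)=\frac1{(gr)^2}+\frac2{gm}.
\]
Since $1/(gr)\le4\sqrt t/m$ and $2r/m\le4\sqrt t/m$, the ratio is at least
\[
\Big(\frac1{gr}+\frac{2r}m\Big)^{-1}\ge\frac m{8\sqrt t}.
\]

For $t>m/2$, the argument of Boutilier et al.~\cite{boutilier} suffices. Take $r=\lceil\sqrt m\rceil$ voters with different first candidates, and choose $w$ with $\cD(\tp(w))\le1/r$. Give $w$ utility $1$ for $\tp(w)$, and give the others uniform utility on $C$. The ratio is at least $(1/r+r/m)^{-1}\ge\sqrt m/3\ge m/(8\sqrt t)$.
\end{proof}

\begin{lemma}\label{lem:lbtwo}
If $t\le m/8$, the utilitarian distortion of the rule is at least $(m/t)^{3/2}/(72\sqrt\Delta)$.
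\end{lemma}
\begin{proof}
Let $g=\lfloor m/(4t)\rfloor\ge m/(8t)$, $N=\lceil\sqrt{\Delta m/t}\,\rceil$, and $\eta=1/N$. Choose disjoint sets $A_1,\dots,A_g$ and $A'_1,\dots,A'_g$ of size $t$. Let $Z$ be the set of remaining candidates, so that $|Z|\ge m/2$. Each $A_i$ is listed by $N-1$ \emph{majority} voters, and each $A'_i$ by one \emph{minority} voter. The minority is an $\eta$ fraction of the electorate. Again $\cD(Z)=0$.

On the real line, place the sets $A_i$ and the majority at $0$, the minority at $1$, and all other candidates at $2$. This metric is consistent with the ballots. The candidates at $0$ have cost $\eta$, and those at $2$ have cost at least $1$. Hence
\[
\sum_i\cD(A'_i)\le\SC(\cD)\le\Delta\eta.
\]

Fix $z\in Z$. A majority voter who lists $A_i$ has uniform utility on $A_i\cup Z$, and the minority voter who lists $A'_i$ has uniform utility on $A'_i\cup\{z\}$. These utilities are also consistent with the ballots, and
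\[
\SW(z)\ge\frac\eta{t+1}\qquad\text{and}\qquad\SW(\cD)\le\frac2{gm}+\frac{\Delta\eta^2}{g(t+1)}.
\]
Therefore
\begin{align*}
\frac{\SW(z)}{\SW(\cD)}&\ge\frac g{4tN/m+\Delta/N}&&\text{(since $t+1\le2t$)}\\
&\ge\frac g{9\sqrt{\Delta t/m}}&&\text{(since $\sqrt{\Delta m/t}\le N\le2\sqrt{\Delta m/t}$)}\\
&\ge\frac{(m/t)^{3/2}}{72\sqrt\Delta}.&&\qedhere
\end{align*}
\end{proof}

If $t>m/8$, then $(m/t)^{3/2}/\sqrt\Delta\le\sqrt2\,m/\sqrt t$, so Lemma~\ref{lem:lbone} accounts for both terms. This completes the proof of Theorem~\ref{thm:topt}.

\section{Computing the Lottery}\label{sec:computation}

Lemma~\ref{lem:entry} uses a Nash equilibrium, but the rule does not need to find one. As in~\cite{ss}, once a good lottery is known to exist, a linear program finds one that is at least as good. Programs for each distortion separately are known~\cite{boutilier,comp}. We impose both sets of constraints together.

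Fix a rational $U\ge1$. The consistent metrics form a polyhedral cone $\mathcal M$, and the consistent utility profiles form a polytope $\mathcal F$. Both are nonempty and have descriptions of polynomial size. A lottery $\cD$ satisfies $\md(\cD)\le\rho$ and $\ud(\cD)\le U$ if and only if, for every candidate $c$,
\[
\sup_{d\in\mathcal M}\big(\SC(\cD)-\rho\SC(c)\big)\le0
\qquad\text{and}\qquad
\sup_{f\in\mathcal F}\big(\SW(c)-U\SW(\cD)\big)\le0.
\]
Each supremum is a linear program whose objective coefficients are affine in $(\cD,\rho)$. By duality, it is nonpositive if and only if the dual has a feasible solution of nonpositive value. This condition is linear in $(\cD,\rho)$ and the dual variables together. Thus minimizing $\rho$ subject to all $2m$ conditions is one linear program of polynomial size.

For $U=15\lceil2\sqrt m\rceil/\eps$, Section~\ref{sec:overview} shows that the optimum is at most $\rho(\cE)+\eps$. This proves the algorithmic part of Theorem~\ref{thm:main}. The same method applies to Theorem~\ref{thm:topt}. There, the consistency constraints compare consecutive listed candidates, and compare the last listed candidate with each unlisted one.

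\section{Conclusion and Open Problems}

One randomized rule can have the optimal order of utilitarian distortion and metric distortion arbitrarily close to the optimum. The proof fixes a coupling that controls the metric distortion, and chooses its labels by a greedy covering and by a game with an entry fee. The same two steps give the tight trade-off for top-$t$ ballots. For deterministic rules, approaching metric distortion $3$ has a polynomial price, and reaching it has an exponential one. Some questions remain.

\begin{itemize}
\item Is there a rule with metric distortion exactly $\rho^*$ and utilitarian distortion $O(\sqrt m)$? Our lower bound uses an election with $\rho(\cE)$ close to $1$, so it does not exclude this.
\item Theorem~\ref{thm:topt} assumes $\Delta\ge4$. How does the trade-off behave as $\Delta$ approaches the smallest metric distortion that top-$t$ ballots allow?
\item Our polynomial-time rule solves a large linear program. Can the entry game be replaced by a short combinatorial procedure with the guarantee of Lemma~\ref{lem:entry}?
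\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{pr} A.~D. Procaccia and J.~S. Rosenschein. The distortion of cardinal preferences in voting. In \emph{CIA}, 2006.

\bibitem{cp} I.~Caragiannis and A.~D. Procaccia. Voting almost maximizes social welfare despite limited communication. \emph{Artificial Intelligence}, 175, 2011.

\bibitem{cnps} I.~Caragiannis, S.~Nath, A.~D. Procaccia, and N.~Shah. Subset selection via implicit utilitarian voting. \emph{Journal of Artificial Intelligence Research}, 58, 2017.

\bibitem{boutilier} C.~Boutilier, I.~Caragiannis, S.~Haber, T.~Lu, A.~D. Procaccia, and O.~Sheffet. Optimal social choice functions: A utilitarian view. \emph{Artificial Intelligence}, 227, 2015.

\bibitem{ekps} S.~Ebadian, A.~Kahng, D.~Peters, and N.~Shah. Optimized distortion and proportional fairness in voting. In \emph{EC}, 2022.

\bibitem{abeps} E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron. Approximating optimal social choice under metric preferences. \emph{Artificial Intelligence}, 264, 2018.

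\bibitem{ghs} V.~Gkatzelis, D.~Halpern, and N.~Shah. Resolving the optimal metric distortion conjecture. In \emph{FOCS}, 2020.

\bibitem{kk} F.~E. Kizilkaya and D.~Kempe. Plurality Veto: A simple voting rule achieving optimal metric distortion. In \emph{IJCAI}, 2022.

\bibitem{cr} M.~Charikar and P.~Ramakrishnan. Metric distortion bounds for randomized social choice. In \emph{SODA}, 2022.

\bibitem{stable} Z.~Cai, F.~Frank, J.~Hastings, P.~Ramakrishnan, K.~Wang, and Q.~Ye. Stable voting rules on the edge of optimal metric distortion. arXiv:2609.08259, 2026.

\bibitem{gls} V.~Gkatzelis, M.~Latifian, and N.~Shah. Best of both distortion worlds. In \emph{EC}, 2023.

\bibitem{ss} M.~Seddighin and S.~Seddighin. Beating metric distortion 3 by randomizing over two candidates. arXiv:2611.39974, 2026.

\bibitem{kkgen} F.~E. Kizilkaya and D.~Kempe. Generalized veto core and a practical voting rule with optimal metric distortion. In \emph{EC}, 2023.

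\bibitem{crww} M.~Charikar, P.~Ramakrishnan, K.~Wang, and H.~Wu. Breaking the metric voting distortion barrier. In \emph{SODA}, 2024.

\bibitem{frank} F.~Frank. An improved bound for the randomized metric distortion problem. arXiv:2608.17863, 2026.

\bibitem{ye} Q.~Ye. Half veto, half maximal lottery, five-halves distortion. arXiv:2608.21202, 2026.

\bibitem{shah} N.~Shah. Draw, then draw: The metric distortion of random-size stable lotteries. arXiv:2608.29308, 2026.

\bibitem{cjmw} Y.~Cheng, Z.~Jiang, K.~Munagala, and K.~Wang. Group fairness in committee selection. \emph{ACM Transactions on Economics and Computation}, 8, 2020.

\bibitem{crtw} M.~Charikar, P.~Ramakrishnan, Z.~Tan, and K.~Wang. Metric distortion for tournament voting and beyond. In \emph{EC}, 2025.

\bibitem{snl} H.~Song, T.~Nguyen, and Y.-S. Lin. A few good choices. In \emph{SODA}, 2026.

\bibitem{bhls} A.~Borodin, D.~Halpern, M.~Latifian, and N.~Shah. Distortion in voting with top-$t$ preferences. In \emph{IJCAI}, 2022.

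\bibitem{nash} J.~Nash. Non-cooperative games. \emph{Annals of Mathematics}, 54, 1951.

\bibitem{comp} S.~Ebadian, A.~Filos-Ratsikas, M.~Latifian, and N.~Shah. Computational aspects of distortion. arXiv:2611.05257, 2026.

\end{thebibliography}

\end{document}
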